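\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools, bm, enumitem, hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator\Leb{Leb}
\DeclareMathOperator\Perm{Perm}
\DeclareMathOperator\Sample{Sample}
\DeclareMathOperator\dens{dens}
\DeclareMathOperator\artanh{artanh}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\One}{\bm 1}
\newcommand{\bmu}{\bm\mu}
\newcommand{\bPi}{\bm\Pi}
\newcommand{\muBr}{\bm\mu^{\mathrm{Br}}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Products of Brownian separable permutons]{The mixing rate of products of independent Brownian separable permutons}
\author{Claude}
\date{Autonomous unpublished manuscript}

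\begin{abstract}
We consider the composition of $k$ independent Brownian separable permutons, which is the large size limit of a product of $k$ uniform random separable permutations. We prove that it converges almost surely to the uniform permuton as $k$ grows, answering a question of Gorski. We also find the exact speed: the mean square distance to the uniform permuton is $\rho^{k+o(k)}$, where $\rho=8(1-\ln 2)/\pi$. The proof rests on two general ingredients and one computation. The Brownian separable permuton is invariant under re-rooting; for any random permuton with this invariance, the motion of any number of points contracts at the same rate as the motion of one point; and this last rate can be computed from the intensity measure. Finally, we determine all re-rooting invariant permutons whose products converge in probability to the uniform permuton.
\end{abstract}

\maketitle

\section{Introduction}

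\subsection{The problem}
A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals. The basic example is the Lebesgue measure $\Leb$, called the uniform permuton. A permutation $\sigma$ of size $n$ defines a permuton $\mu_\sigma$, which spreads a mass $1/n$ evenly on each cell $(i,\sigma(i))$ of the $n\times n$ grid. Weak convergence of permutons amounts to the convergence of all pattern densities $\dens(\tau,\cdot)$, see \cite{HKMRS}.

A permuton can be read as a Markov kernel on $[0,1]$, so permutons can be composed. This operation, known for copulas since \cite{DNO}, extends the product of permutations: $\mu_\sigma\circ\mu_{\sigma'}=\mu_{\sigma\sigma'}$. Given a random permuton $\bmu$, we take independent copies $\bmu_1,\bmu_2,\dots$ of it and set
\[
\bPi_k=\bmu_1\circ\dots\circ\bmu_k .
\]

Our main example is the \emph{Brownian separable permuton} $\muBr_{1/2}$. It is the limit of uniform random separable permutations, that is, of uniform permutations avoiding $2413$ and $3142$ \cite{BBFGP}. In this case, Gorski \cite[Theorem 1.3]{Gorski} proved two facts.
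\begin{enumerate}
\item For fixed $k$, a product of $k$ independent uniform separable permutations of size $n$ converges in distribution to $\bPi_k$ as $n\to\infty$.
\item The \emph{expectation} of $\bPi_k$ tends to $\Leb$ as $k\to\infty$.
\end{enumerate}
In the last section of \cite{Gorski}, he asks whether $\bPi_k$ itself tends to $\Leb$, almost surely or in probability. This does not follow from (2). For instance, the graph of a uniform rotation of the circle has expectation $\Leb$, while a product of rotations is again a rotation.

\subsection{The limit of the products}
We measure the distance to the uniform permuton by
\[
D(\mu)=\Big(\int_0^1\!\!\int_0^1\big(\mu([0,s]\times[0,t])-st\big)^2\,ds\,dt\Big)^{1/2}.
\]
Distribution functions of permutons are $1$-Lipschitz in each variable, so $D(\mu_k)\to0$ if and only if $\mu_k\to\Leb$. Our first result answers Gorski's question and gives the sharp rate.

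\begin{theo}\label{thm:main}
Let $\bmu=\muBr_{1/2}$ and
\[
\Lambda=\frac{8(1-\ln2)}{\pi}=0.7813\ldots
\]
Then $\bPi_k$ converges a.s.\ to $\Leb$. More precisely:
\begin{enumerate}[label=(\roman*)]
\item for every $k\ge1$ and every pattern $\tau$, of any size $m$,
\[
\E\big[D(\bPi_k)^2\big]\le\frac{\Lambda^k}{36},
\qquad
\E\Big[\Big(\dens(\tau,\bPi_k)-\frac1{m!}\Big)^2\Big]\le\Lambda^k;
\]
\item $\limsup_k D(\bPi_k)^{2/k}\le\Lambda$ almost surely;
\item $\lim_k\E[D(\bPi_k)^2]^{1/k}=\Lambda$.
\end{enumerate}
\end{theo}

At the discrete level, no relation between the size and the number of factors is needed.

\begin{coro}\label{cor:discrete}
Let $k_n\to\infty$, at any speed. A product of $k_n$ independent uniform separable permutations of size $n$ converges in probability to $\Leb$.
\end{coro}

The biased Brownian separable permutons $\muBr_p$, which are the limits of many substitution-closed classes \cite{BBFGMP}, behave in the same way.

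\begin{prop}\label{prop:biased}
For $p\in(0,1)$, Theorem~\ref{thm:main} holds for $\bmu=\muBr_p$, with $\Lambda$ replaced by a constant
\[
\rho_p\le|2p-1|+(1-|2p-1|)\,\Lambda<1 .
\]
\end{prop}

\begin{rema}
A qualitative result of the type of Corollary~\ref{cor:discrete} was recently obtained for products of random interval exchanges \cite{DIET}. For random volume-preserving diffeomorphisms, it is classical to deduce almost sure exponential mixing from the ergodic properties of the two-point motion, see \cite{DKK,BBP,BCG}. We use the same second moment reduction. In those works the two-point motion is controlled through Lyapunov exponents. Here we use a symmetry instead, and this is what makes the rate computable.
\end{rema}

\begin{rema}
The rate in Theorem~\ref{thm:main} is sharp in mean square. We do not claim that the almost sure bound (ii) is an equality, and we do not compute $\rho_p$ for $p\ne1/2$. The independence of the factors is essential in our proofs, which say nothing about the powers of a single sample of $\muBr_p$.
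\end{rema}

\subsection{Re-rooting invariant permutons}
From now on, we identify $[0,1)$ with the circle $\T=\mathbb R/\Z$. Given a random permuton $\bmu$, pick a point $(X,Y)$ according to $\bmu$, and let $\bmu^\circ$ be the image of $\bmu$ under the translation of $\T^2$ by $(-X,-Y)$. We say that $\bmu$ is \emph{re-rooting invariant} if $\bmu^\circ$ has the same law as $\bmu$. This type of invariance was found by Aldous for the Brownian tree \cite{Aldous}, and was considered for permutons by Borga, Gwynne and Sun \cite{BGS}.

\subsubsection{One point controls all points}
Moving $m$ points of $\T$ with the same sample of $\bmu$ defines a Markov operator $K_m$ on $L^2(\T^m)$; see Section~\ref{ssec:operators} for the definition. We write $\|K_m\|_0$ for its norm on functions of mean zero. The operator $K_1$ only depends on the intensity measure $\E\bmu$, and
\[
\rho(\bmu):=\|K_1\|_0
\]
is the maximal correlation between the two coordinates under $\E\bmu$.

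\begin{theo}\label{thm:gap}
Let $\bmu$ be re-rooting invariant. Then $\|K_m\|_0=\rho(\bmu)$ for every $m\ge1$. Consequently, items (i) and (ii) of Theorem~\ref{thm:main} hold with $\Lambda$ replaced by $\rho(\bmu)$.
\end{theo}

This identity has the same form as Aldous' spectral gap conjecture for the interchange process, proved in \cite{CLR}, although the mechanism is different. It fails without the invariance: for a uniform rotation, $\|K_1\|_0=0$ and $\|K_2\|_0=1$.

\subsubsection{A criterion for convergence}
For convergence in probability, no estimate on $\rho(\bmu)$ is required. For $n\ge1$, let $\mathcal L_n^{\pm}=\{(x,y)\in\T^2: ny=\pm nx\}$. Each of these sets is a finite union of parallel segments.

\begin{theo}\label{thm:dichotomy}
Let $\bmu$ be re-rooting invariant. Exactly one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\bPi_k$ converges in probability to $\Leb$;
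\item there is an integer $n\ge1$ such that, a.s., $\bmu(\mathcal L_n^+)=1$ or $\bmu(\mathcal L_n^-)=1$.
\end{enumerate}
\end{theo}

\begin{rema}
Theorem~\ref{thm:dichotomy} applies to the meandric permuton. It is shown in \cite{BGS} that this permuton is re-rooting invariant, and that permutations converging to it have sublinear longest increasing subsequences. By reversibility of the curves defining it, its law is also invariant under $y\mapsto1-y$. In case (b), it would therefore be carried by $\mathcal L_n^+$ with probability $1/2$, and its samples would then contain increasing subsequences of linear length. Hence (a) holds.
\end{rema}

\subsection{Outline of the paper}
Section~\ref{sec:background} sets up the operators and lists the known results that we use. Section~\ref{sec:general} deals with general re-rooting invariant permutons and contains the proofs of Theorems~\ref{thm:gap} and~\ref{thm:dichotomy}. Section~\ref{sec:brownian} is devoted to the Brownian separable permutons, and ends with the proofs of the remaining statements.

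\section{Background}\label{sec:background}

\subsection{Markov operators}\label{ssec:operators}
Inner products are conjugate-linear in the first variable, $L^2_0$ denotes the functions of mean zero, and $e_n(x)=e^{2\pi inx}$. A permuton $\mu$ defines an operator $T_\mu$ on $L^2(\T)$ by
\[
\ip{f}{T_\mu g}=\int\overline{f(x)}\,g(y)\,\mu(dx,dy).
\]
It is a contraction of $L^2$ and of $L^\infty$, and both $T_\mu$ and $T_\mu^*$ fix the constants. Composition is characterized by $T_{\mu\circ\nu}=T_\nu T_\mu$. All our operators preserve real functions, so their norms can be computed over the reals.

For a random permuton $\bmu$, we define
\[
K_m=\E\big[T_{\bmu}^{\otimes m}\big]\quad\text{on }L^2(\T^m),
\]
where expectations of operators are taken in the weak sense. By independence,
\begin{equation}\label{eq:power}
\E\big[T_{\bPi_k}^{\otimes m}\big]=K_m^k .
\end{equation}

Let $h_s=\One_{[0,s]}-s$ and $H_s=h_s\otimes h_s$. Then $\|H_s\|=\|h_s\|^2=s(1-s)$, and $\mu([0,s]\times[0,t])-st=\ip{h_s}{T_\mu h_t}$. Thus
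\begin{equation}\label{eq:D}
\E\big[D(\bPi_k)^2\big]=\int_0^1\!\!\int_0^1\ip{H_s}{K_2^kH_t}\,ds\,dt .
\end{equation}
A smooth function $f$ of mean zero satisfies $f=-\int_0^1f'(s)h_s\,ds$. Therefore
\begin{equation}\label{eq:fourier}
|\ip{e_m}{T_\mu e_n}|\le4\pi^2|mn|\,D(\mu)\qquad\text{for }m,n\ne0 .
\end{equation}

We will also need a theorem of Foguel \cite{Foguel}. If $K$ is a contraction of a Hilbert space, then the vectors $F$ such that $\|K^jF\|=\|K^{*j}F\|=\|F\|$ for all $j\ge1$ form a reducing subspace on which $K$ is unitary, and $K^j$ tends weakly to $0$ on its orthogonal complement.

\subsection{Samples and signed trees}\label{ssec:trees}
Let $\Sample(\mu,n)$ be the permutation formed by $n$ i.i.d.\ points with law $\mu$. For $\tau$ of size $n$, we set $\dens(\tau,\mu)=\mathbb P(\Sample(\mu,n)=\tau)$. If $\bmu$ is random, the points are i.i.d.\ conditionally on $\bmu$. The permutations $\Sample(\bmu,n)$ converge in distribution to $\bmu$, so their laws determine that of $\bmu$, see \cite{HKMRS,BBFGMP}.

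Consider a rooted plane binary tree with $n$ leaves, whose internal vertices carry signs $+1$ or $-1$. Number the leaves from left to right, and then exchange the two children of every vertex with sign $-1$. The new positions of the leaves form a permutation, which we denote by $\Perm(\cdot)$. Let $\bm t_{n,p}$ be a uniform tree with $n$ leaves and i.i.d.\ signs, equal to $+1$ with probability $p$. The permuton $\muBr_p$ is characterized by
\begin{equation}\label{eq:marginals}
\Sample(\muBr_p,n)\stackrel{d}{=}\Perm(\bm t_{n,p})\qquad\text{for all }n\ge1,
\end{equation}
see \cite{BBFGP,BBFGMP} or \cite[Section 2]{Maazoun}.

\subsection{The intensity measure}\label{ssec:intensity}
For $x,y>0$ with $x+y<1$, define the symmetric function
\[
\beta(x,y)=\frac{3xy-2x-2y+1}{(1-x)(1-y)}\sqrt{\frac{1-x-y}{xy}}+3\arctan\sqrt{\frac{xy}{1-x-y}},
\]
extended by continuity by the value $3\pi/2$ when $x+y=1$. Maazoun \cite[Theorem 1.7 and the display following it]{Maazoun} proved that $\E\muBr_{1/2}$ has a density $\alpha$, which is invariant under all symmetries of the square and satisfies
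\begin{equation}\label{eq:alpha}
\alpha(x,y)=\frac{\beta(x,y)+\beta(x,1-y)}{\pi}\qquad\text{for }0<x\le\min(y,1-y).
\end{equation}
The function $\alpha$ first appeared, in another form, in the work of Dokos and Pak \cite{DP}.

\section{Re-rooting and convergence}\label{sec:general}

In this section, $\bmu$ is a re-rooting invariant random permuton and $\rho=\rho(\bmu)$.

\subsection{The general strategy}
We treat the origin of the circle as one more moving point. Re-rooting invariance then identifies the motion of $m$ points under $\bmu$ with the motion of $m+1$ points under a uniformly translated copy of $\bmu$. In particular, the one-point operator $K_1$ becomes an averaged tensor \emph{square}. Such operators dominate all other averaged tensor products, by a Cauchy--Schwarz inequality.

\subsection{Adding a point}
Define $J:L^2(\T^m)\to L^2(\T^{m+1})$ by
\[
(JF)(x_0,\dots,x_m)=F(x_1-x_0,\dots,x_m-x_0).
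\]
This is an isometry which fixes the constants. Its range consists of the functions invariant under simultaneous translation of all variables, and $JJ^*$ is the average over these translations. Let $\bm\nu$ be the image of $\bmu$ under an independent uniform translation of $\T^2$.

\begin{lemm}\label{lem:J}
For every $m\ge1$, we have
\[
K_m=J^*K_{m+1}J\qquad\text{and}\qquad\E\big[T_{\bm\nu}^{\otimes(m+1)}\big]=JK_mJ^* .
\]
\end{lemm}

\begin{proof}
For real $F,G\in L^2(\T^m)$,
\[
\ip{JF}{K_{m+1}JG}=\E\int F\big((x_i-x_0)_{i=1}^m\big)\,G\big((y_i-y_0)_{i=1}^m\big)\prod_{i=0}^m\bmu(dx_i,dy_i).
\]
Using $(x_0,y_0)$ as the point $(X,Y)$ in the definition of $\bmu^\circ$, the right-hand side is $\E\ip{F}{T_{\bmu^\circ}^{\otimes m}G}$. This equals $\ip{F}{K_mG}$ by invariance, which is the first identity.

The two coordinates of the translation defining $\bm\nu$ are independent and uniform. Averaging over them gives $\E[T_{\bm\nu}^{\otimes(m+1)}]=JJ^*K_{m+1}JJ^*$, and the second identity follows from the first.
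\end{proof}

The next inequality is due to Haagerup \cite{Haagerup}. We include its short proof.

\begin{lemm}\label{lem:CS}
Let $A$ and $B$ be random contractions of two separable real Hilbert spaces, defined on the same probability space. Then
\[
\|\E[A\otimes B]\|^2\le\|\E[A\otimes A]\|\;\|\E[B\otimes B]\| .
\]
\end{lemm}

\begin{proof}
Take unit tensors of finite rank $\xi=\sum_is_i\,a_i\otimes b_i$ and $\zeta=\sum_jt_j\,a_j'\otimes b_j'$, written in singular value form. Thus $s_i,t_j\ge0$, and each of the four families of vectors is orthonormal. We have
\[
\E\ip{\zeta}{(A\otimes B)\xi}=\E\sum_{i,j}s_it_j\ip{a_j'}{Aa_i}\ip{b_j'}{Bb_i}.
\]
By the Cauchy--Schwarz inequality, the square of this quantity is at most
\[
\Big(\E\sum_{i,j}s_it_j\ip{a_j'}{Aa_i}^2\Big)\Big(\E\sum_{i,j}s_it_j\ip{b_j'}{Bb_i}^2\Big).
\]
The first factor is the matrix coefficient of $\E[A\otimes A]$ between the unit vectors $\sum_is_i\,a_i\otimes a_i$ and $\sum_jt_j\,a_j'\otimes a_j'$. It is therefore at most $\|\E[A\otimes A]\|$. The second factor is bounded in the same way.
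\end{proof}

\subsection{The convergence argument}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $A$ be the restriction of $T_{\bm\nu}$ to $L^2_0(\T)$, and set $r_j=\|\E[A^{\otimes j}]\|\le1$. Since $\E\bm\nu=\Leb$, we have $r_1=0$.

Split each factor of $L^2(\T)^{\otimes(m+1)}$ into constants and functions of mean zero. This writes $L^2_0(\T^{m+1})$ as an orthogonal sum of copies of the spaces $L^2_0(\T)^{\otimes j}$, for $1\le j\le m+1$. The operator $T_{\bm\nu}^{\otimes(m+1)}$ preserves each copy and acts on it as $A^{\otimes j}$. By Lemma~\ref{lem:J},
\[
\|K_m\|_0=\|JK_mJ^*\|_0=\max(r_2,\dots,r_{m+1}).
\]
In particular, $r_2=\rho$. For $j\ge2$, Lemma~\ref{lem:CS} with $B=A^{\otimes(j-1)}$ gives
\[
r_j^2\le r_2\,r_{2j-2}.
\]
Hence $r=\sup_{j\ge2}r_j$ satisfies $r^2\le\rho\,r$, so that $r\le\rho$. This proves $\|K_m\|_0=\rho$.

Now let $F,G\in L^2_0(\T^m)$ be real. The function $G\otimes G$ has mean zero, so \eqref{eq:power} yields
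\begin{equation}\label{eq:second}
\E\big[\ip{F}{T_{\bPi_k}^{\otimes m}G}^2\big]=\ip{F\otimes F}{K_{2m}^k(G\otimes G)}\le\rho^k\,\|F\|^2\|G\|^2 .
\end{equation}
Taking $F=h_s$, $G=h_t$ and integrating over $s$ and $t$, we obtain $\E[D(\bPi_k)^2]\le\rho^k/36$.

For $\tau$ of size $m$, let $I_\tau$ be the indicator function of the points of $[0,1]^m$ whose coordinates are in the relative order $\tau$. Then
\[
\dens(\tau,\mu)-\frac1{m!}=m!\,\Big\langle I_{\mathrm{id}}-\frac1{m!},\,T_\mu^{\otimes m}\Big(I_\tau-\frac1{m!}\Big)\Big\rangle .
\]
Both centered functions have squared norm at most $1/m!$, so \eqref{eq:second} gives the second bound in (i). Finally, for each $c>\rho$, the series $\sum_kc^{-k}D(\bPi_k)^2$ has finite expectation. It is thus a.s.\ finite, which proves (ii).
\end{proof}

The same lifting shows that the rate cannot be improved.

\begin{prop}\label{prop:sharp}
If $K_2$ is self-adjoint and nonnegative, then $\E[D(\bPi_k)^2]^{1/k}$ tends to $\rho$.
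\end{prop}

\begin{proof}
By Theorem~\ref{thm:gap}, only the lower bound needs a proof, and we may assume $\rho>0$. Fix $c\in(0,\rho)$. The operator $K_1=J^*K_2J$ is also self-adjoint and nonnegative. We can thus choose a trigonometric polynomial $f=\sum_{n\ne0}c_ne_n$ of norm $1$ with $\ip{f}{K_1f}\ge c$. The unit vector $G=Jf=\sum_nc_n\,e_{-n}\otimes e_n$ then satisfies $\ip{G}{K_2G}\ge c$. Applying Jensen's inequality to the spectral measure of $G$, and then \eqref{eq:power}, we get
\[
c^k\le\ip{G}{K_2^kG}=\sum_{m,n}\overline{c_m}\,c_n\,\E\big[|\ip{e_m}{T_{\bPi_k}e_n}|^2\big].
\]
By \eqref{eq:fourier}, the right-hand side is at most $C\,\E[D(\bPi_k)^2]$, where $C$ only depends on $f$. Letting $c$ tend to $\rho$ concludes the proof.
\end{proof}

\subsection{The obstructions to convergence}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Assume (b). Then $T_{\bmu}$ a.s.\ permutes $e_n$ and $e_{-n}$, and so does $T_{\bPi_k}$. By \eqref{eq:fourier}, $D(\bPi_k)$ is bounded away from $0$, and (a) fails.

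Conversely, assume that (a) fails. By \eqref{eq:D} and dominated convergence, $K_2^k$ does not tend weakly to $0$ on $L^2_0(\T^2)$. Foguel's theorem then provides deterministic unit vectors $F_j\in L^2_0(\T^2)$, for $j\in\Z$, such that $K_2F_j=F_{j+1}$. Set $G_j=JF_j$ and $T=T_{\bmu}$. By Lemma~\ref{lem:J}, $\E\ip{G_{j+1}}{T^{\otimes3}G_j}=1$. Since $T$ is a contraction, it follows that a.s.
\begin{equation}\label{eq:rigid}
T^{\otimes3}G_j=G_{j+1}\quad\text{and}\quad(T^*)^{\otimes3}G_{j+1}=G_j\qquad\text{for all }j\in\Z .
\end{equation}

The function $G_0$ is not constant, so it differs from its average over one of the three variables. Fix such a variable and call it $x$. Let $\Gamma_j:L^2(\T^2)\to L^2(\T)$ be the Hilbert--Schmidt operator with output variable $x$ whose kernel is $G_j$ minus its average over $x$. Put $C_j=\Gamma_j\Gamma_j^*$. This operator is deterministic, compact and nonnegative, and it vanishes on constants. It commutes with rotations, because $G_j$ is invariant under simultaneous translations. Also, $C_0\ne0$.

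Fix a realization satisfying \eqref{eq:rigid}, and write $B=T^{\otimes2}$. Since $T$ commutes with taking the mean, we have $\Gamma_{j+1}=T\Gamma_jB^*$ and $\Gamma_j=T^*\Gamma_{j+1}B$. Hence
\[
C_{j+1}\le TC_jT^*\qquad\text{and}\qquad C_j\le T^*C_{j+1}T .
\]
In particular, all $C_j$ have the same norm $\lambda>0$. The eigenspace $V_j=\ker(C_j-\lambda)$ is spanned by the characters $e_n$, $n\in S_j$, for some deterministic nonempty finite set $S_j\subset\Z\setminus\{0\}$. For $v\in V_j$,
\[
\lambda\|v\|^2\le\ip{Tv}{C_{j+1}Tv}\le\lambda\|Tv\|^2\le\lambda\|v\|^2 .
\]
So $T$ maps $V_j$ isometrically into $V_{j+1}$. Likewise, $T^*$ maps $V_{j+1}$ isometrically into $V_j$, and thus $|S_j|=|S_{j+1}|$.

Let $n\in S_j$. The trigonometric polynomial $Te_n$ is bounded by $1$ and has $L^2$ norm $1$, so its modulus is constant. It is therefore a unimodular multiple of a character $e_m$, with $m\in S_{j+1}$. Then $|\ip{e_m}{Te_n}|=1$, which means that $ny-mx$ is $\bmu$-a.e.\ constant in $\T$. Two such relations with non-proportional pairs $(n,m)$ would force $\bmu$ to have finite support, which is impossible. Hence the ratio $q=m/n$ does not depend on $j$ and $n$, and $S_{j+1}=qS_j$ for all $j\in\Z$. Since every $S_j$ consists of nonzero integers, $q=\pm1$.

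Pick $n\in S_0$. We have shown that, a.s., one of the functions $n(y-x)$ and $n(y+x)$ is $\bmu$-a.e.\ constant. After re-rooting, this constant is $0$, so $\bmu^\circ$ is carried by $\mathcal L_{|n|}^+$ or by $\mathcal L_{|n|}^-$. As $\bmu^\circ$ has the law of $\bmu$, this proves (b).
\end{proof}

\section{Properties of the Brownian separable permutons}\label{sec:brownian}

\subsection{Re-rooting invariance}
We obtain the invariance from the signed trees, through a variant of R\'emy's bijection \cite{Remy}.

\begin{prop}\label{prop:reroot}
For every $p\in(0,1)$, the permuton $\muBr_p$ is re-rooting invariant.
\end{prop}

\begin{proof}
Let $\bmu=\muBr_p$ and $n\ge1$. We get $\Sample(\bmu^\circ,n)$ from $\Sample(\bmu,n+1)$ by marking a uniform point, and reading the positions and the values of the other points cyclically, starting from the marked one. By \eqref{eq:marginals}, we may perform this operation on $\Perm(\bm t_{n+1,p})$, with a uniform marked leaf.

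Attach an extra leaf $r$ below the root, so that all internal vertices have degree $3$. The positions give the cyclic order of the leaves around this plane tree, read from $r$. Exchanging the children of a vertex amounts to reversing the cyclic order of its three edges. So the values give the cyclic order of the leaves in a second embedding, obtained by reversing the cyclic order at every vertex of sign $-1$. These two cyclic orders do not depend on the choice of a root.

Now delete $r$, suppress its neighbour (which has become of degree $2$), and let the marked leaf play the role of $r$. This does not change either cyclic order on the remaining leaves. We obtain a signed tree $\bm t'$ with $n$ leaves, and $\Perm(\bm t')$ is the permutation read from the marked point.

Forgetting the signs, each plane tree with $n$ leaves arises from exactly $2(2n-1)$ marked trees: to reinsert $r$, one chooses one of the $2n-1$ edges and one of its two sides. Thus the shape of $\bm t'$ is uniform, and its signs are still i.i.d.\ with parameter $p$. Therefore $\bmu^\circ$ satisfies \eqref{eq:marginals}.
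\end{proof}

\subsection{Dependence on the parameter}
We write $K_{m,p}$ for the operator $K_m$ associated with $\muBr_p$, and $R$ for the operator replacing every variable $x$ by $1-x$.

\begin{lemm}\label{lem:walsh}
Let $\eta=2p-1$. The operator $K_{m,p}$ is self-adjoint, is nonnegative if $p\ge1/2$, and satisfies $K_{m,1-p}=K_{m,p}R$. Moreover, for real $F\in L^2(\T^m)$,
\begin{equation}\label{eq:compare}
|\ip{F}{K_{m,p}F}|\le|\eta|\,\|F\|^2+(1-|\eta|)\ip{F}{K_{m,1/2}F}.
\end{equation}
\end{lemm}

\begin{proof}
Take a uniform plane binary tree with $n$ leaves, and mark $m$ independent uniform leaves. For an assignment $\omega$ of signs to the internal vertices, let $X(\omega)\in[0,1]^m$ be the vector of positions of the marked leaves, divided by $n$, after the exchanges prescribed by $\omega$. Let $s$ consist of i.i.d.\ signs of mean $\eta$, and let $F,G$ be real continuous functions on $[0,1]^m$. By Section~\ref{ssec:trees},
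\[
\ip{F}{K_{m,p}G}=\lim_{n\to\infty}\E\big[F(X(1))\,G(X(s))\big],
\]
where $1$ is the constant assignment. Replacing $s$ by $-s$ reverses the order of all leaves, which gives $K_{m,1-p}=K_{m,p}R$.

Next, let $\omega$ be uniform and independent of $s$. Performing the exchanges prescribed by $\omega$ preserves the law of the marked tree. We may therefore replace $(X(1),X(s))$ by $(X(\omega),X(\omega s))$. Conditionally on the marked tree, expand
\[
F(X(\omega))=\sum_S\widehat F(S)\prod_{v\in S}\omega_v,
\]
where $S$ runs over the sets of internal vertices, and do the same for $G$. We find
\[
\ip{F}{K_{m,p}G}=\lim_{n\to\infty}\E\sum_S\eta^{|S|}\widehat F(S)\widehat G(S),
\qquad
\|F\|^2=\lim_{n\to\infty}\E\sum_S\widehat F(S)^2 .
\]
The first formula shows the self-adjointness, and the nonnegativity for $\eta\ge0$. When $p=1/2$, only $S=\emptyset$ contributes to it. Hence \eqref{eq:compare} follows from $|\eta|^{|S|}\le|\eta|+(1-|\eta|)\One_{S=\emptyset}$. All statements extend to $L^2$ by density.
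\end{proof}

\subsection{The maximal correlation}
The goal of this section is the following computation.

\begin{prop}\label{prop:rho}
We have $\rho(\muBr_{1/2})=\Lambda$.
\end{prop}

We write $K=K_{1,1/2}$, so that $Kf(x)=\int_0^1\alpha(x,y)f(y)\,dy$. Call $f$ \emph{even} if $f(1-x)=f(x)$. By the symmetries of $\alpha$, the operator $K$ preserves the even functions and vanishes on their orthogonal complement. We will compare even functions with
\[
w(x)=\frac1{\sqrt{x(1-x)}},
\]
which is decreasing on $(0,1/2]$, has integral $\pi$, and just fails to be in $L^2$.

\subsubsection{A monotonicity property}
We first compute $\gamma=\partial_x\beta$. Put $z=1-x-y$ and $Q=\sqrt{z/(xy)}$. Then
\begin{gather*}
\partial_xQ=-\frac{(1-y)Q}{2xz},\qquad
\partial_x\arctan\frac1Q=\frac{yQ}{2z(1-x)},\\
\partial_x\frac{3xy-2x-2y+1}{(1-x)(1-y)}=-\frac1{(1-x)^2}.
\end{gather*}
Collecting the three terms gives
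\begin{equation}\label{eq:gamma}
\gamma(x,y)=\frac{\sqrt{y/z}-\sqrt{z/y}}{2x^{3/2}(1-x)^2}
=\frac{w(x)^3}{2\sqrt y}\,g\Big(\frac y{1-x}\Big),
\quad\text{where }g(t)=\frac{2t-1}{\sqrt{1-t}} .
\end{equation}
By \eqref{eq:alpha} and symmetry, $\alpha$ is continuous on $(0,1/2]^2$, and in this square
\begin{equation}\label{eq:dalpha}
\pi\,\partial_x\alpha(x,y)=
\begin{cases}
\gamma(x,y)+\gamma(x,1-y)&\text{if }x<y,\\
\gamma(x,y)-\gamma(1-x,y)&\text{if }y<x.
\end{cases}
\end{equation}

\begin{lemm}\label{lem:monotone}
Let $f$ be a real even function with $f/w$ bounded. Then $Kf$ is locally absolutely continuous on $(0,1/2]$, and for a.e.\ $x$ in this interval,
\begin{equation}\label{eq:derivative}
(Kf)'(x)=2\int_0^{1/2}\partial_x\alpha(x,y)f(y)\,dy .
\end{equation}
If $f$ is nonincreasing on $(0,1/2]$, then so is $Kf$.
\end{lemm}

\begin{proof}
We claim that $\partial_x\alpha(x,y)$ has the sign of $y-x$ on $(0,1/2)^2$. Let $\psi(r)=\sqrt r-1/\sqrt r$. For $x<y$, by \eqref{eq:gamma} and \eqref{eq:dalpha}, $\partial_x\alpha$ is a positive multiple of
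\[
\psi\Big(\frac y{1-x-y}\Big)-\psi\Big(\frac{y-x}{1-y}\Big).
\]
This is positive, because $\psi$ is increasing and the first argument is the larger one. For $y<x$, we have
\begin{equation}\label{eq:below}
\partial_x\alpha(x,y)=\frac{w(x)^3}{2\pi\sqrt y}\Big[g\Big(\frac y{1-x}\Big)-g\Big(\frac yx\Big)\Big].
\end{equation}
This is negative, because $g'(t)=(3-2t)/(2(1-t)^{3/2})>0$. The claim is proved.

Fix $x_0>0$. For $x_0\le x\le1/2$ and $0<y<1/2$, we have
\[
|\partial_x\alpha(x,y)|\le C(x_0)\,\sqrt y\,|x-y|^{-1/2}.
\]
For $x<y$, this follows from \eqref{eq:gamma}, since $1-x-y\ge y-x$ and $y\ge x_0$. For $y<x$, put $t=y/x$; the bracket in \eqref{eq:below} is then at most $g(t)-g(0)\le2t/\sqrt{1-t}$ in absolute value. With this bound, Fubini's theorem gives the absolute continuity and \eqref{eq:derivative}.

Taking $f=1$ shows that $\int_0^{1/2}\partial_x\alpha(x,y)\,dy=0$ for a.e.\ $x$. We can therefore replace $f(y)$ by $f(y)-f(x)$ in \eqref{eq:derivative}. If $f$ is nonincreasing, the integrand is then nonpositive by the claim.
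\end{proof}

\subsubsection{An explicit test function}

\begin{lemm}\label{lem:w}
The function $\Lambda w-Kw$ is nonincreasing on $(0,1/2]$. Moreover, $Kw(x)/w(x)$ tends to $\Lambda$ as $x\to0$.
\end{lemm}

\begin{proof}
For $0<\delta<a<1$, set
\[
I_\delta(a)=\int_\delta^ag\Big(\frac ya\Big)\frac{w(y)}{\sqrt y}\,dy=\frac1{\sqrt a}\int_\delta^a\frac{2y-a}{y\sqrt{(a-y)(1-y)}}\,dy .
\]
Insert \eqref{eq:dalpha} into \eqref{eq:derivative}, and change $y$ into $1-y$ in the term $\gamma(x,1-y)$. This gives
\begin{align*}
(Kw)'(x)&=\frac2\pi\lim_{\delta\to0}\Big[\int_\delta^{1-x}\gamma(x,y)w(y)\,dy-\int_\delta^x\gamma(1-x,y)w(y)\,dy\Big]\\
&=\frac{w(x)^3}\pi\lim_{\delta\to0}\big[I_\delta(1-x)-I_\delta(x)\big].
\end{align*}
The integral of $((a-y)(1-y))^{-1/2}$ over $(0,a)$ is $2\artanh\sqrt a$. An antiderivative of $y^{-1}((a-y)(1-y))^{-1/2}$ is
\[
-\frac1{\sqrt a}\ln\frac{2a-(1+a)y+2\sqrt{a(a-y)(1-y)}}y .
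\]
Consequently, as $\delta\to0$,
\[
I_\delta(a)=\frac{4\artanh\sqrt a}{\sqrt a}-\ln\frac{4a}{(1-a)\delta}+o(1).
\]
The terms in $\delta$ cancel in the difference, and we obtain
\[
(Kw)'(x)=\frac4\pi\,w(x)^3\big[b(1-x)-b(x)\big],
\]
where
\[
b(a)=\frac{\artanh\sqrt a}{\sqrt a}+\frac12\ln(1-a)=1-\sum_{j\ge1}\frac{a^j}{2j(2j+1)} .
\]
Since $w'(x)=-\frac12(1-2x)w(x)^3$, we arrive at
\begin{equation}\label{eq:ratio}
\frac{(Kw)'(x)}{w'(x)}=\frac8\pi\sum_{j\ge1}\frac1{2j(2j+1)}\cdot\frac{(1-x)^j-x^j}{1-2x}.
\end{equation}
The last fraction equals $\sum_{i=0}^{j-1}x^i(1-x)^{j-1-i}$. It lies in $[0,1]$ by the binomial theorem, and it tends to $1$ as $x\to0$. Moreover, $\sum_{j\ge1}\frac1{2j(2j+1)}=1-\ln2$. Hence \eqref{eq:ratio} is at most $\Lambda$, and tends to $\Lambda$ as $x\to0$. The first statement follows because $w'<0$. The second follows by integration, because $w(x)\to\infty$ as $x\to0$.
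\end{proof}

\subsubsection{The two bounds}
For the upper bound, we use the principle that contraction of a Lipschitz seminorm bounds the spectrum of a reversible chain, see Chen \cite{Chen}.

\begin{proof}[Proof of Proposition~\ref{prop:rho}]
Say that a real even function $f$ is \emph{$L$-regular} if $Lw+f$ and $Lw-f$ are both nonincreasing on $(0,1/2]$. Equivalently, $|f(x)-f(y)|\le L|w(x)-w(y)|$ for all $x,y$. We have
\[
\Lambda Lw\pm Kf=L(\Lambda w-Kw)+K(Lw\pm f).
\]
By Lemmas~\ref{lem:monotone} and~\ref{lem:w}, $K$ therefore maps $L$-regular functions to $\Lambda L$-regular functions.

Let $f$ be real, smooth on $[0,1]$, even, of mean zero and constant near $1/2$. Such functions are dense among the real even functions of $L^2_0$, and each of them is $L$-regular for some $L$. Since $K^kf$ is $\Lambda^kL$-regular and has mean zero,
\[
|\ip{f}{K^kf}|\le\|f\|_\infty\int_0^1\!\!\int_0^1|K^kf(x)-K^kf(y)|\,dx\,dy\le2\pi L\|f\|_\infty\Lambda^k .
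\]
As $K$ is self-adjoint, letting $k$ tend to infinity along even integers shows that the spectral measure of $f$ is carried by $[-\Lambda,\Lambda]$. Thus $\|Kf\|\le\Lambda\|f\|$, and by density $\|K\|_0\le\Lambda$.

For the lower bound, let $v=w\One_{[\delta,1-\delta]}$ and $u=w-v$, with $\delta\to0$. Then $\|v\|\to\infty$. The second part of Lemma~\ref{lem:w} gives
\[
\int_0^1v\,Kw=(\Lambda+o(1))\|v\|^2 .
\]
By Lemma~\ref{lem:monotone}, the nonnegative function $Ku$ is nonincreasing on $(0,1/2]$. Its integral equals that of $u$, which is $O(\sqrt\delta)$. Hence $Ku(x)=O(\sqrt\delta/x)$ on this interval, and
\[
\int_0^1v\,Ku=O\Big(\sqrt\delta\int_\delta^{1/2}x^{-3/2}\,dx\Big)=O(1).
\]
So $\ip{v}{Kv}=(\Lambda+o(1))\|v\|^2$. Subtracting from $v$ its mean changes both $\ip{v}{Kv}$ and $\|v\|^2$ by at most $\pi^2$. We conclude that $\|K\|_0\ge\Lambda$.
\end{proof}

\subsection{Proofs of the main results}

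\begin{proof}[Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:biased}]
Set $\rho_p=\rho(\muBr_p)$. Proposition~\ref{prop:rho} gives $\rho_{1/2}=\Lambda$. Since $K_{1,p}$ is self-adjoint, \eqref{eq:compare} gives the stated bound on $\rho_p$.

By Proposition~\ref{prop:reroot}, Theorem~\ref{thm:gap} applies and yields (i) and (ii). As $\rho_p<1$, this implies the almost sure convergence.

For $p\ge1/2$, item (iii) follows from Proposition~\ref{prop:sharp} and Lemma~\ref{lem:walsh}. For the other values, note that $K_{2,p}$, $R$ and $K_{2,p}R$ are all self-adjoint, so $K_{2,p}$ and $R$ commute. Thus $K_{2,1-p}^k=K_{2,p}^kR^k$. Since $RH_t=H_{1-t}$, formula \eqref{eq:D} shows that $\E[D(\bPi_k)^2]$ is the same for $p$ and for $1-p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
Let $\sigma$ be a uniform separable permutation of size $n$, and let $M_n=\E[T_{\mu_\sigma}^{\otimes2}]$. This contraction is self-adjoint, because $\sigma^{-1}$ has the same law as $\sigma$. Write $\bPi_{n,k}$ for the permuton of a product of $k$ independent copies of $\sigma$. Fix $\ell\ge1$. As soon as $k_n\ge2\ell$, formula \eqref{eq:D} gives
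\[
\E\big[D(\bPi_{n,k_n})^2\big]\le\Big(\int_0^1\|M_n^\ell H_s\|\,ds\Big)^2 .
\]
By \cite[Theorem 1.3]{Gorski}, $\bPi_{n,2\ell}$ converges in distribution to the product $\bPi_{2\ell}$ of $2\ell$ independent copies of $\muBr_{1/2}$. The map $\mu\mapsto\ip{h_s}{T_\mu h_s}^2$ is bounded and continuous on permutons. Using \eqref{eq:second}, we get
\[
\|M_n^\ell H_s\|^2=\E\big[\ip{h_s}{T_{\bPi_{n,2\ell}}h_s}^2\big]
\xrightarrow[n\to\infty]{}
\E\big[\ip{h_s}{T_{\bPi_{2\ell}}h_s}^2\big]\le\Lambda^{2\ell}s^2(1-s)^2 .
\]
By dominated convergence, $\limsup_n\E[D(\bPi_{n,k_n})^2]\le\Lambda^{2\ell}/36$. Since $\ell$ is arbitrary, the corollary follows.
\end{proof}

\end{document}
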